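# Equal spacing and the moment bounds on distinct states

Claude

*Autonomous unpublished manuscript*

**Abstract.** The width of an energy distribution limits how many mutually orthogonal states an evolution can visit in a given time. Margolus proposed an exact limit for every moment of energy, deriving it for equally spaced cycles and testing other cases numerically. Here we treat evolutions that need not be cyclic. For equal spacing, we prove his bound about the ground energy for every moment $M>0$ and every number $N$ of states. His bound about the mean fails in a range where it was believed to hold, $2<M<3$ with $N$ odd. For $N\ge10^7$ we show that equal spacing is optimal for all convex costs at once: unequal spacing forces the energy distribution to dominate a flat band in convex order. At these $N$ this proves the ground-energy bound for every $M\ge1$ with arbitrary timing, and gives a corrected bound about the mean.

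## I. Introduction

An isolated system needs a spread of energies in order to change. The time to reach one orthogonal state is bounded by the energy variance [3], by the mean energy above the ground state [4], and by other moments [5–7].

Longer sequences are harder to analyze. An equal superposition of $N$ frequencies $1/(N\tau)$ apart visits $N$ orthogonal states at intervals $\tau$, and then repeats. Call this the *ladder state*. Margolus [1,2] showed that it minimizes frequency moments among equally spaced cycles. He proposed that it remains optimal when the $N$ states are only part of an evolution, and when their times are unequal with average separation $\tau$. The evidence was numerical and heuristic. In testing these claims he found exceptions for some central moments with $M<2$ and $N$ even.

This paper gives proofs, and finds a second family of exceptions. The main result, Theorem 3, compares whole distributions and so covers all moments $M\ge1$ together.

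For equal spacing we place a trigonometric polynomial below the cost. This is the method of [4,5], and of Chebyshev–Markov moment theory [8]. The equally spaced cases $M=1$ about the ground and $M=2$ about the mean also follow from extremal polynomials of Vaaler [9] and Carneiro [10]. Related one-sided approximations appear in [11]. For unequal spacing we use the large-sieve method of Selberg and Gallagher [9,12] to show that a very fast evolution must have its orthogonal times on pieces of a lattice.

We treat equal separations first, then unequal ones, and then shifts in space. The appendices contain the estimates.

## II. Distinguishability in time

**Only the frequency distribution enters.** Let $\nu=E/h$, and let $\langle\cdot\rangle$ and $\Pr$ refer to its distribution in the initial state. The spectrum may be discrete or continuous. Put $\varphi(t)=\langle e^{2\pi i\nu t}\rangle$. The states at times $t_1<\dots<t_N$, with $N\ge2$, are mutually orthogonal when

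$$\varphi(t_j-t_k)=\delta_{jk}.\tag{1}$$

Perfectly distinguishable mixed states have orthogonal supports, so they also satisfy (1). Write

$$T=t_N-t_1,\qquad \tau=\frac{T}{N-1},\qquad \|\nu-\alpha\|_M=\langle|\nu-\alpha|^M\rangle^{1/M}.$$

The proposed bounds are

$$\tau\|\nu-\nu_0\|_M\ge f_0(M,N)=\Big[\frac1N\sum_{j=0}^{N-1}\Big(\frac jN\Big)^M\Big]^{1/M}\tag{2}$$

when $\nu\ge\nu_0$, and

$$\tau\|\nu-\alpha\|_M\ge f_c(M,N)=\Big[\frac1N\sum_{j=0}^{N-1}\Big|\frac{2j+1-N}{2N}\Big|^M\Big]^{1/M}\tag{3}$$

about a center $\alpha$, such as the mean $\bar\nu$. Ladder states give equality in both.

**With equal separations, every moment about the ground obeys its bound.**

*Theorem 1. For equally spaced times, (2) holds for all $N\ge2$ and $M>0$. Equality requires the frequency distribution of the ladder state starting at $\nu_0$.*

*Proof.* Set $\theta=2\pi\tau(\nu-\nu_0)$, $n=N-1$, $\theta_j=2\pi j/N$ and $f(\theta)=\theta^M$. Let $F$ be the trigonometric polynomial of degree at most $n$ that vanishes at $0$ and matches $f$ and $f'$ at $\theta_1,\dots,\theta_n$. These $2n+1$ conditions determine it. By (1), $\langle F\rangle$ is the constant term of $F$, which equals $N^{-1}\sum_jf(\theta_j)$. It therefore suffices to show that $e=f-F$ is positive away from the nodes. Since $f$ increases and $F$ is periodic, we need only consider $(0,2\pi)$.

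We have $e(2\pi)>0$. Also $\sum_{j=0}^nF'(\theta_j)=0$, so $F'(0)<0$ and $e>0$ just to the right of $0$. Thus the zeros of $e$ in $(0,2\pi)$ have even total multiplicity. If there were any beyond the $n$ prescribed double zeros, then $e$ would have at least $2n+3$ zeros in some $[0,\theta_*]$ with $\theta_*<2\pi$, counting $0$ once.

On this interval use the variable $x=\tan((\theta-\theta_*/2)/2)$. The operator $e\mapsto(d/dx)^{2n+1}[(1+x^2)^ne]$ has the same order and kernel as

$$L=D\prod_{k=1}^n(D^2+k^2)=\sum_{j=0}^nb_jD^{2j+1},\qquad D=\frac d{d\theta},\quad b_j>0.$$

The two operators therefore differ by a nonvanishing factor. Rolle's theorem gives at least two positive zeros, with multiplicity, of

$$Le=Lf=\sum_{j=0}^nb_j\,M(M-1)\cdots(M-2j)\,\theta^{M-2j-1}.$$

Successive products here differ by the factor $(M-2j+1)(M-2j)$, which is negative for at most one $j$. Descartes' rule of signs then allows at most one positive zero, a contradiction.

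Equality confines $\theta$ to the nodes, where (1) forces equal weights. ∎

**About a central frequency, the parity of $N$ matters.**

*Theorem 2. Let the times be equally spaced.*

*(a) Bound (3) holds for every $\alpha$ in each of these cases:*

- *$M$ is an even integer, or $M\ge2N-2$;*
- *$N$ is odd and $0<M\le2$;*
- *$N\ge10^7$ and $M\ge3$;*
- *$N\ge10^7$ is even and $M\ge2$.*

*(b) For each $M\in(2,3)$ it fails for all sufficiently large odd $N$. For each $M\in(0,2)$ it fails for all sufficiently large even $N$. The counterexamples have finitely many levels and $\alpha=\bar\nu$.*

The even-$N$ failure is the one found numerically in [1,2]; see [7] for $N=2$. The odd-$N$ failure contradicts the statement in [1,2] that (3) holds whenever $M\ge2$.

*Proof.* Set $\theta=2\pi\tau(\nu-\alpha)$, $y=1-\cos\theta$ and $f=|\theta|^M$. The ladder points $\theta_j=(2j+1-N)\pi/N$ are the zeros of

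$$\omega=\tfrac12\big(1+(-1)^N\cos N\theta\big)\ge0.$$

This is a polynomial of degree $N$ in $y$ with positive leading coefficient. Its zeros are double, except for a simple zero at $y=0$ when $N$ is odd.

For $|\theta|\le\pi$, regard $f$ as a function of $y$. Let $F$ be the polynomial in $y$ of degree less than $N$ that interpolates $f$ at these zeros, with multiplicity. Again $\langle F\rangle=N^{-1}\sum_jf(\theta_j)$. Reducing $\theta$ to $[-\pi,\pi]$ does not increase $f$. So (3) follows if

$$J=(f-F)/\omega\ge0\quad\text{for }0<\theta<\pi.$$

Conversely, suppose $J<0$ at a point $y_*$ that is not a node. Add weight $\varepsilon$ at $y_*$, and adjust the ladder's weights and nonzero nodes in $y$ to preserve the moments of $y$ of orders $0,\dots,N-1$. The implicit function theorem permits this, because the Jacobian is a confluent Vandermonde matrix with rescaled columns. The cost changes by $\varepsilon(f-F)(y_*)+O(\varepsilon^2)<0$. Splitting each weight equally between $\pm\theta$ gives a distribution with mean $\alpha$ that satisfies (1) and violates (3).

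It remains to find the sign of $J$. With $\phi=\theta/2=\arcsin\sqrt{y/2}$, we have $f=(2y)^{M/2}(\phi/\sin\phi)^M$. The product formula for the sine shows that $\log(\phi/\sin\phi)$ has nonnegative coefficients in $\phi^2$, and hence in $y$. Thus $f=\sum_ka_ky^{M/2+k}$ with $a_k\ge0$. If $M$ is even or $M\ge2N-2$, then $d^Nf/dy^N\ge0$, and the interpolation remainder formula gives $J\ge0$.

In general, $J$ is analytic in $y$ off the cuts $(-\infty,0]$ and $[2,\infty)$. It vanishes at infinity and is $O(1+|y|^{M/2-1})$ near $0$. The upper edges of the cuts correspond to $\theta=iu$ and $\theta=\pi+iu$ with $u>0$. Cauchy's formula gives

$$\pi J=I_1(\theta)-(-1)^N\sin(\pi M/2)\,I_0(\theta),\tag{4}$$

where

$$I_1=\int_0^\infty\frac{\operatorname{Im}(\pi+iu)^M\,\sinh u\;du}{\cosh^2(Nu/2)(\cosh u+\cos\theta)},\qquad I_0=\int_0^\infty\frac{u^M\sinh u\;du}{|\omega(iu)|(\cosh u-\cos\theta)}.$$

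Here $|\omega(iu)|$ is $\cosh^2(Nu/2)$ for even $N$ and $\sinh^2(Nu/2)$ for odd $N$.

For odd $N$ and $M\le2$, both terms of (4) are nonnegative. For $N\ge10^7$, Appendix A proves that $I_1>0$ when $2\le M\le2N$, and that $I_1>I_0$ when $3\le M\le2N$. For even $N$ and $2\le M\le3$, the second term is nonnegative. This proves (a).

For (b), fix $M$ and let $\theta\downarrow0$. Substituting $v=Nu/2$ shows that $I_1(0)=O(N^{-3})$ and $I_0(0)\ge c_MN^{-M}$ with $c_M>0$. In both ranges of (b), $M<3$ and $(-1)^N\sin(\pi M/2)>0$. So for large $N$, $J<0$ near $\theta=0$. ∎

The new failure already occurs for $N=3$. Put total probability $P=1/(1+2\cos^2\varepsilon)$ equally on $\theta=\pm\varepsilon$, and the rest equally on $\pm b$, where $\cos b=-1/(2\cos\varepsilon)$. Then $\langle e^{i\theta}\rangle=\langle e^{2i\theta}\rangle=0$, and $\varepsilon=0$ is the ladder. For $M>2$, the moment $\langle|\theta|^M\rangle$ differs from the ladder value by

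$$\frac{\varepsilon^M}3-\varepsilon^2\Big(\frac{2\pi}3\Big)^M\Big(\frac29-\frac{M}{2\sqrt3\,\pi}\Big)+o(\varepsilon^2).$$

This is negative for small $\varepsilon$ whenever $2<M<4\pi/(3\sqrt3)\approx2.418$.

**Unequal separations cost at least as much as a full flat band.**

*Theorem 3. Let $N\ge10^7$, let $\langle|\nu|\rangle<\infty$, and suppose the times in (1) are not equally spaced. Then for every convex $g:\mathbb R\to\mathbb R$,*

$$\langle g(\nu)\rangle\ \ge\ \tau\int_{\bar\nu-1/(2\tau)}^{\bar\nu+1/(2\tau)}g(x)\,dx.\tag{5}$$

By Jensen's inequality, the right side is at least the cost of the ladder state with the same $N$, $\tau$ and $\bar\nu$. One equally spaced evolution therefore does at least as well as every unequally spaced one, for all convex costs simultaneously.

*Proof.* Let $A=\langle(\nu-\alpha)_+\rangle$ and $B=\langle(\alpha-\nu)_+\rangle$. We will show that, for every $\alpha$,

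$$\sqrt A+\sqrt B\ge(2\tau)^{-1/2}.\tag{6}$$

This suffices. Let $A_0$ and $B_0$ be the corresponding values for the flat band in (5), so that $A-B=A_0-B_0=\bar\nu-\alpha$. For $\alpha$ inside the band, $A_0$ and $B_0$ give equality in (6). Hence $A\ge A_0$, since otherwise both $A$ and $B$ would be too small. For $\alpha$ outside the band, $A\ge(\bar\nu-\alpha)_+=A_0$. Equal means, together with $A\ge A_0$ for all $\alpha$, is the standard criterion for (5) [13].

Suppose (6) fails, and shift $\alpha$ to $0$. We have $(\sqrt A+\sqrt B)^2=\inf(A/p+B/q)$ over $p,q>0$ with $p+q=1$. So we can choose $p$, $q$ and a unit of time such that

$$\langle\ell(\nu)\rangle=\tfrac12,\qquad \ell(x)=\frac{x_+}p+\frac{(-x)_+}q,\qquad T<N-1.\tag{7}$$

Under (1) and (7), Appendices B and C prove two facts.

*Lemma 1. Every zero of $\varphi$ in $(0,3]$ lies in one of the windows $[0.8,1.2]$, $[1.8,2.2]$, $[2.8,3]$. Each window contains at most one zero. A zero in $(0,1)$ exceeds $0.98$.*

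*Lemma 2. If $d>0$, $m\ge1$ and $\varphi$ vanishes at $d,2d,\dots,md$, then $m(1-d)<1$.*

Each gap between consecutive times is a zero of $\varphi$, and the average gap is less than $1$. So some gap $d$ lies in $(0.98,1)$. Every other gap either equals $d$ or is at least $1.8$.

If $k$ gaps are of the second kind, then $0.8k<0.02(N-1)$. Hence there are three consecutive gaps equal to $d$. It follows that $2d$ and $3d$ are zeros, and they occupy the other two windows. *Every gap is therefore $d$, $2d$, $3d$, or greater than $3$.*

Cut the sequence at the gaps greater than $3$, leaving $r$ blocks. After a translation, a block is a subset of $\{0,d,\dots,Kd\}$ containing both endpoints. Suppose it omits $b$ sites. Define its deficit as its number of gaps minus its length:

$$\Delta=K(1-d)-b.$$

If $b=0$, then $\Delta<1$, by Lemma 2 or trivially if $K=0$.

If $b\ge1$, we claim that $\Delta\le0$. Otherwise $K>50b$. There are $K+1-k$ pairs of sites at distance $kd$, and each omitted site belongs to at most two of them. So $\varphi(kd)=0$ for $1\le k\le K-2b$. There are two cases.

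- If $b\ge2$, Lemma 2 gives $K(1-d)<1+0.04b<b$.
- If $b=1$, the distances $Kd$ and $(K-1)d$ also occur, because one omitted interior site cannot be both $d$ and $(K-1)d$. Lemma 2 gives $K(1-d)<1$.

Both cases contradict $\Delta>0$, which proves the claim.

Finally,

$$N-1-T=\sum_{\rm blocks}\Delta-\sum_{\rm cuts}(\text{gap}-1).$$

If $r\ge2$, the right side is less than $r-2(r-1)\le0$. If $r=1$, unequal spacing means $b\ge1$, so the right side is at most $0$. Either case contradicts (7). ∎

**The moment bounds now extend to arbitrary times.**

*Corollary. Let $N\ge10^7$ and $M\ge1$, and let the times in (1) be arbitrary.*

1. *Bound (2) holds. Equality requires equal spacing and the ladder distribution.*
2. *Bound (3) holds for every $\alpha$, and is attained, except possibly when $N$ is even and $M<2$, or $N$ is odd and $2<M<3$.*
3. *In those two ranges, (3) holds with $f_c(M,N-1)$ in place of $f_c(M,N)$.*

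*Proof.* We may assume the moment is finite. For equal spacing use Theorems 1 and 2. For item 3, first discard the last state, which changes the parity of $N$.

For unequal spacing, (5) with $g=(\nu_0-\nu)_+$ shows that the flat band lies above $\nu_0$. Taking $g=(\nu-\nu_0)_+^M$ and $g=|\nu-\alpha|^M$ then gives

$$\tau\|\nu-\nu_0\|_M\ge(M+1)^{-1/M},\qquad \tau\|\nu-\alpha\|_M\ge\tfrac12(M+1)^{-1/M}.\tag{8}$$

The first constant exceeds every $f_0(M,n)$, since $f_0^M$ is a lower Riemann sum. The second is at least every $f_c(M,n)$, by Jensen's inequality. ∎

**Equal spacing is not optimal for every notion of width.** Let $N=2a\ge4$. Give equal weight to the frequencies $j/a$ and $j/a+1/(4a)$, for $0\le j<a$. The overlap vanishes at $t=2a$ and at every integer not divisible by $a$. So the states at times $k$ and $2a+k$, for $0\le k<a$, are mutually orthogonal. An interval of width $w=1/(4a)$ carries probability $2/N$, and

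$$\tau w=\frac{3a-1}{4a(2a-1)}<\frac1N.$$

With equal spacing, any interval carrying probability $2/N$ has $\tau w\ge1/N$ (Appendix C). Unequal spacing thus wins for this nonconvex width, which is among those considered in [2].

## III. Distinguishability in space

The proofs use only (1), so they apply to any one-parameter unitary group. For translations, the frequency is $p_x/h$, and $\tau$ becomes the mean separation $\lambda$ between orthogonal translates. If $N\ge10^7$ such translates are unequally spaced, then

$$\langle\epsilon(p_x)\rangle\ge\frac\lambda h\int_{\bar p-h/(2\lambda)}^{\bar p+h/(2\lambda)}\epsilon(p)\,dp$$

for every convex dispersion relation $\epsilon$, where $\bar p$ is the mean momentum. This includes $\epsilon=\sqrt{p^2c^2+m^2c^4}$. At fixed mean momentum, irregular spacing cannot lower the mean energy needed to resolve $N$ positions in a given length.

## IV. Conclusions

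For long sequences, the optimality of equal spacing is a consequence of convex order. Speeding up beyond the flat-band rate forces the gaps onto a lattice, and omitting or breaking that lattice loses all of the gain. Within equal spacing, the ladder is optimal for every moment about the ground energy. About the mean, it can be beaten in two ranges of $M$ that depend on the parity of $N$.

The threshold $10^7$ has not been optimized. We have not proved the exact bounds for unequal spacing below it, or for unequal spacing with $M<1$. For moments about the ground, the concentration estimate (B1) does give, for all $M>0$ and arbitrary times,

$$\tau^M\langle(\nu-\nu_0)^M\rangle\ge\frac{(1-\delta)_+^{M+1}}{M+1},\qquad \delta=\frac2{\sqrt N}+\frac1N,$$

which matches (2) as $N\to\infty$.

## Appendix A: The integrals in (4)

Let $N\ge10^7$ and $2\le M\le2N$. Put

$$\rho_\theta(u)=\frac{\sinh u}{\cosh^2(Nu/2)(\cosh u+\cos\theta)},\qquad \kappa(u)=u^2\Big(1+\frac{u^2}{\pi^2}\Big)^N.$$

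Taylor's theorem with a third-order remainder gives

$$\operatorname{Im}(\pi+iu)^M\ge M\pi^{M-1}u\Big[1-\frac{M^2\kappa(u)}{6\pi^2}\Big].$$

The function $\kappa$ increases, while $\rho_\theta/\rho_0$ is nonincreasing in $u$ and at least $1$. So the mean of $\kappa$ under the weight $u\rho_\theta\,du$ is largest at $\theta=0$, where $\rho_0=\tanh(u/2)\operatorname{sech}^2(Nu/2)$.

Substitute $v=Nu/2$. Use $s-s^3/3\le\tanh s\le s$ and

$$\int_0^\infty v^2\operatorname{sech}^2v\,dv=\frac{\pi^2}{12},\qquad\int_0^\infty v^4\operatorname{sech}^2v\,dv=\frac{7\pi^4}{240}.$$

The factor $(1+u^2/\pi^2)^N$ is below $1.0005$ for $v\le100$ and below $e^v$ everywhere, so the range $v>100$ adds less than $10^{-30}$ to the second integral. Thus

$$\int_0^\infty u\rho_0\,du\ge0.999\,\frac{\pi^2}{3N^3},\qquad\int_0^\infty u\kappa\rho_0\,du\le1.001\,\frac{7\pi^4}{15N^5}.$$

It follows that

$$I_1\ge\Big(1-0.24\frac{M^2}{N^2}\Big)\frac{0.333\,M\pi^{M+1}}{N^3}>0.\tag{A1}$$

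Now let $M\ge3$. We use $\sinh u/(\cosh u-\cos\theta)\le\coth(u/2)\le1+2/u$, and

$$\int_0^\infty\frac{u^s\,du}{\sinh^2(Nu/2)}=\frac{4\,\Gamma(s+1)\zeta(s)}{N^{s+1}}.$$

Together with $\Gamma(M)\le2M^{M-3}$, these give

$$I_0\le\frac{16\,\zeta(2)\Gamma(M)}{N^M}\le\frac{54\,(M/N)^{M-3}}{N^3}.$$

If $M\le N$, then (A1) gives $N^3I_1>73$, whereas $N^3I_0\le54$. If $N<M\le2N$, then $N^3I_1>3\pi^{M-3}>54\cdot2^{M-3}\ge N^3I_0$.

## Appendix B: Proof of Lemma 1

**Orthogonality prevents concentration.** Let $I$ be an interval of length $w$, and let $a>0$. Selberg's majorant [9] is a function at least $1_I$, with integral $w+1/a$ and Fourier transform supported in $[-a,a]$. Being nonnegative, it factors as $|\hat k|^2$ with $k\in L^2[-a/2,a/2]$ [14]. Now

$$N\hat k(\nu)=\int e^{-2\pi i\nu s}\sum_jk(s-t_j)\,e^{2\pi i\nu t_j}\,ds,$$

and the integrand is supported in an interval of length $T+a$. Apply Cauchy–Schwarz, then average over $\nu$. By (1) the cross terms vanish, leaving

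$$N^2\Pr(\nu\in I)\le(T+a)\,N\,(w+1/a).$$

Optimizing $a$ gives

$$\Pr(\nu\in I)\le\frac{(\sqrt{wT}+1)^2}N.\tag{B1}$$

Under (7), this is at most $w+\delta$ for $w\le1$, where $\delta=2/\sqrt N+1/N<0.00064$.

**The distribution is close to a flat band.** Let $c=\Pr(\nu\le0)$, $a_+=(1-c-\delta)_+$ and $a_-=(c-\delta)_+$. By (B1), for $x>0$,

$$R_\pm(x):=\Pr(\pm\nu>x)-(a_\pm-x)_+\ge0.$$

Using (7), then Cauchy–Schwarz, then $a_++a_-\ge1-2\delta$,

$$\int_0^\infty(R_++R_-)\le\int_0^\infty\Big(\frac{R_+}p+\frac{R_-}q\Big)=\frac12\Big(1-\frac{a_+^2}p-\frac{a_-^2}q\Big)\le\frac{1-(a_++a_-)^2}2\le2\delta.$$

The uniform distribution on $[-c,1-c]$ has tails $(1-c-x)_+$ and $(c-x)_+$. These differ from $(a_\pm-x)_+$ by at most $\delta$ in total integral. So its distribution function is within $3\delta$ in $L^1$ of that of $\nu$.

Couple the two variables by quantiles, and put $X=\nu+c-\frac12$. We obtain a variable $U$, uniform on $[-\frac12,\frac12]$, with $\langle|X-U|\rangle\le3\delta<0.002$.

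**The zeros are located and counted.** Every zero of $\varphi$ is a zero of $\chi(t)=\langle\cos2\pi tX\rangle$. Compare this with $S(t)=\sin(\pi t)/(\pi t)$. For $0<t\le3$,

$$|\chi-S|\le0.004\pi t<0.04,\qquad|\chi'-S'|\le0.004\pi(1+\pi t)<0.14.$$

Outside the three windows, $|S|\ge\sin(0.2\pi)/(3\pi)>0.06$, so $\chi\ne0$. Inside them,

$$|S'|\ge\frac13\Big(\cos0.2\pi-\frac{\sin0.2\pi}{0.8\pi}\Big)>0.19,$$

so $\chi$ is strictly monotone in each window. Finally, a zero $d\in[0.8,1)$ satisfies $2(1-d)\le\sin\pi d\le0.004\pi^2<0.04$. ∎

## Appendix C: Proof of Lemma 2

Put $n=m+1$ and $x=d\nu$, so that $\langle e^{2\pi ikx}\rangle=0$ for $0<|k|<n$. With $\{\cdot\}$ denoting the fractional part, define

$$s(u)=\langle\{x-u\}\rangle-\tfrac12.$$

Apply Theorem 1 with $M=1$ to the nonnegative variables $\{x-u\}$ and $1-\{x-u\}$. This gives $|s|\le1/(2n)$.

The increment of $s$ across an arc is the arc's probability minus its length. So an arc carries probability at most its length plus $1/n$. This is the fact used at the end of Section II.

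The function $s$ has period $1$ and no Fourier modes with $|k|<n$. Bohr's inequality [15] states that the mean-zero antiderivative of such a function is bounded by $\sup|s|/(4n)$. Since $s$ also has mean zero,

$$\Big|\int_{-q}^0s(u)\,du\Big|\le\min\Big(\frac{\min(p,q)}{2n},\ \frac1{4n^2}\Big)\le\frac{pq}{2n-1}.$$

For the last step, use the first term if $\min(p,q)\le1/(2n)$, and the second term otherwise.

Let $\Lambda$ be the periodic extension of $\ell$ from $[-q,p]$. Then $\Lambda\le\ell$, and direct integration gives

$$\frac1q\int_{-q}^0\{x-u\}\,du=p\,\Lambda(x)+\frac q2.$$

Therefore, by (7),

$$\frac d2=\langle\ell(x)\rangle\ge\langle\Lambda(x)\rangle=\frac12+\frac1{pq}\int_{-q}^0s(u)\,du\ge\frac12-\frac1{2m+1}.$$

Thus $1-d\le2/(2m+1)<1/m$. ∎
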